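\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Inverse Additive Problems for Nearly Extremal Minkowski Sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A,B\subseteq\R^2$ be finite two-dimensional sets meeting $m$ and $n$ vertical lines, and write $|A+B|=(\frac{|A|}{m}+\frac{|B|}{n}-1)(m+n-1)+\delta$. Freiman, Grynkiewicz, Serra and Stanchescu showed that $\delta=0$ only for trapezoids with common slopes. We prove that, for $\delta$ in an explicit range, $A$ and $B$ are contained in such trapezoids $T_A$ and $T_B$ with $\frac1m|T_A\setminus A|+\frac1n|T_B\setminus B|\le\frac{mn-1}{(m-1)(n-1)}\delta$. The constant is optimal for all odd $m$ and $n$. For every $m$ and $n$, the conclusion can fail once $A+B$ has one more element than the range allows. We also bound the number of holes in the convex hulls, with optimal coefficients for all $m$ and $n$.
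\end{abstract}

\maketitle

\section{Introduction}

A lower bound for the size of the Minkowski sum $A+B=\{a+b:a\in A,\,b\in B\}$ raises two inverse problems: to describe the pairs that attain it, and to describe those that nearly do. For the bound $|A+B|\ge|A|+|B|-1$ in $\Z$, the second is answered by Freiman's $3k-4$ Theorem \cite{Fr} and its versions for distinct summands, such as \cite{LS}. Here we prove a theorem of that kind for the discrete form of Bonnesen's refinement of the Brunn--Minkowski inequality.

Throughout, $A,B\subseteq\R^2$ are finite sets, neither contained in a line, with $0\in A\cap B$. They meet exactly $m$ and $n$ vertical lines, and the nonempty intersections are their \emph{columns}. We name the sets so that $m\ge n\ge2$, with $|A|\ge|B|$ if $m=n$. Grynkiewicz and Serra \cite{GS} proved, for all finite nonempty sets, that
\begin{equation}\label{eq:GS}
\delta:=|A+B|-\Big(\frac{|A|}{m}+\frac{|B|}{n}-1\Big)(m+n-1)\ge0 .
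\end{equation}
Freiman, Grynkiewicz, Serra and Stanchescu \cite[Theorem 2.1]{FGSS} showed that, if $\delta=0$, then $A$ and $B$ are trapezoids with common slopes.

For $\delta>0$, the sharp results we know of concern two or three lines. When $A=B$, the convex hull of a set with small sumset has at most $\frac{m}{2(m-1)}\delta$ holes for $m=2$, by Freiman \cite{Fr}, and for $m=3$, by Stanchescu \cite{St2}; see also \cite{St1}. The closest work on distinct summands is that of Grynkiewicz \cite{Gr} for $m=n=2$. Assuming $|A+B|\le|A|+\frac{19}{7}|B|-5$, he showed, among other things, that adding at most $2\delta$ points turns the columns into progressions with a common difference. For a single set not covered by few lines, van Hintum, Spink and Tiba \cite{HST1} proved closeness to a convex progression, without optimal constants.

To describe our range, put
\[
\sigma_A=\frac{|A|-m}{\binom m2},\qquad \sigma_B=\frac{|B|-n}{\binom n2}.
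\]
Let $\epsilon=1$ if $A$ is a translate of $B$ and $\epsilon=0$ otherwise, and set
\begin{align*}
\tau_1&=1+\frac{\sigma_A+\sigma_B}{2}+\frac{n-2}{2}\,|\sigma_A-\sigma_B|,\\
\tau_2&=\begin{cases}(n-1)\sigma_B+2n-4-\epsilon&\text{if }\sigma_A\ge\sigma_B,\\ \min\{n-1,3\}\,\sigma_A&\text{if }\sigma_A<\sigma_B.\end{cases}
\end{align*}
For fixed $m$ and $n$, both grow at least linearly in $\min\{|A|,|B|\}$.

Our main result, Theorem \ref{thm:main} in Section \ref{sec:trap}, states that, if $\delta<\min\{\tau_1,\tau_2\}$, then $A$ and $B$ lie in trapezoids $T_A$ and $T_B$, with $m$ and $n$ columns and common slopes, such that
\begin{equation}\label{eq:main}
\frac{|T_A\setminus A|}{m}+\frac{|T_B\setminus B|}{n}\le\kappa\delta,\qquad
\kappa=\begin{cases}1&\text{if }n=2,\\ \frac{mn-1}{(m-1)(n-1)}&\text{if }n\ge3.\end{cases}
\end{equation}
Note that $\kappa\le2$. The theorem of \cite{FGSS} is the case $\delta=0$. For $m=n=2$, we obtain the bound $2\delta$ of \cite{Gr} whenever $|A+B|<\frac32|A|+\frac52|B|-5-\epsilon$, which in particular raises the coefficient $\frac{19}{7}$ to $3$.

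For every $m$ and $n$, infinitely many pairs show that the permitted size of $A+B$ cannot be increased by one. We do not claim this for every value of $|A|$ and $|B|$. The constant $\kappa$ is optimal when $n=2$ and when $m$ and $n$ are odd. We have not determined the optimal constant in the other cases.

There are two steps before the main theorem. The first, Theorem \ref{thm:proj} in Section \ref{sec:proj}, shows that the lines are equally spaced when $\delta<\tau_1$. The second, Theorems \ref{thm:I} and \ref{thm:II} in Sections \ref{sec:I} and \ref{sec:II}, shows that $\delta<\tau_2$ then forces $A$ and $B$ into a lattice in which their mixed area is at most $|A+B|-|A|-|B|+1$. A continuous relative of this estimate appears in \cite{HST2}.

The second step uses spaces of polynomials, as do the function field versions of the $3k-4$ Theorem in \cite{BCZ,CZ}. For $A=B$, it is Castelnuovo's classical count of the conditions imposed on quadrics. For distinct sets, that count can fall short even of \eqref{eq:GS}. We supplement it by an estimate for the multiples of one polynomial lying in the other space, and by a specialization in the manner of Hirschowitz's Horace method \cite{Hi}.

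\section{The Projections}\label{sec:proj}

From now on we write
\[
\alpha=\frac{|A|}{m}-1=\frac{m-1}{2}\sigma_A,\qquad \beta=\frac{|B|}{n}-1=\frac{n-1}{2}\sigma_B,
\]
and a bar denotes the mean of a sequence. We call the pair $(A,B)$ \emph{equally spaced} if the projections of $A$ and $B$ onto the horizontal axis are arithmetic progressions with the same difference.

For an integer $h\ge1$, consider the subsets of $\Z^2$ given by
\begin{equation}\label{eq:ex1}
\begin{split}
A&=\{(x,y):x\in\{0,2,3,\dots,m\},\ 0\le y\le hx\},\\
B&=\{(x,y):0\le x<n,\ 0\le y\le hx\}.
\end{split}
\end{equation}
They are not equally spaced. We have $|A+B|=m+n+h\binom{m+n}{2}$, $\sigma_A=\frac{m+2}{m}h$ and $\sigma_B=h$, so $\delta=1+\frac{m+n-1}{m}h=\tau_1$. Thus the following theorem is sharp for all $m$ and $n$.

\begin{theorem}\label{thm:proj}
If $\delta<\tau_1$, then $(A,B)$ is equally spaced.
\end{theorem}

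Recall that $|I+J|\ge|I|+|J|-1$ for finite nonempty $I,J\subseteq\R$. If $|I|,|J|\ge2$, equality holds only for progressions with a common difference; see \cite{Na}. We also need the averaging lemma of \cite{GS} (see \cite[Lemma 2.3]{FGSS}) in the following form. A \emph{path} is a sequence of $m+n-1$ index pairs leading from $(0,0)$ to $(m-1,n-1)$ by steps $(1,0)$ and $(0,1)$.

\begin{lemma}\label{lem:path}
For real sequences $a_0,\dots,a_{m-1}$ and $b_0,\dots,b_{n-1}$ of any positive lengths, the sum of $a_i+b_j$ along a uniformly random path has expectation $(m+n-1)(\bar a+\bar b)$.
\end{lemma}

\begin{proof}
Counting the pairs with each first index identifies the paths with the compositions of $m+n-1$ into $m$ positive parts. By symmetry, each $a_i$ occurs $(m+n-1)/m$ times on average. The same argument applies to $b_j$.
\end{proof}

Let $I=\{x_0,\dots,x_{m-1}\}$ and $J=\{x'_0,\dots,x'_{n-1}\}$ be the two projections. Let the corresponding columns have $a_i+1$ and $b_j+1$ points, and choose the numbering so that $a_0\le a_1\le\cdots$ and $b_0\le b_1\le\cdots$. The column of $A+B$ over $z\in I+J$ has at least $u_z+1$ points, where $u_z=\max\{a_i+b_j:x_i+x'_j=z\}$. Let $U_0\le\dots\le U_{m+n-2}$ be the $m+n-1$ largest of the $u_z$. Since $\{x_i,\dots,x_{m-1}\}+\{x'_j,\dots,x'_{n-1}\}$ has at least $m+n-1-i-j$ elements,
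\begin{equation}\label{eq:U}
U_{i+j}\ge a_i+b_j .
\end{equation}
Lemma \ref{lem:path}, applied with $b_0$ deleted, gives $\sum U_t\ge b_0+(m+n-2)(\alpha+\frac{n\beta-b_0}{n-1})$. We record the consequence
\begin{equation}\label{eq:short}
\delta\ge\frac{m-1}{n-1}(\beta-b_0)-\alpha
\end{equation}
for use in Section \ref{sec:II}.

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Suppose the pair is not equally spaced. Then $|I+J|\ge m+n$, so there is a next largest value $U_{-1}\ge a_0+b_0$. At most one $u_z$, the one with $z=x_0+x'_0$, is less than $\min\{a_1+b_0,a_0+b_1\}$. Hence $U_0$ is at least this minimum, while $U_1$ is at least the corresponding maximum by \eqref{eq:U}. Therefore
\begin{equation}\label{eq:U01}
U_0+U_1\ge a_0+a_1+b_0+b_1 .
\end{equation}
Let $S=\sum_{t\ge-1}U_t$, so that $|A+B|\ge S+m+n$. To obtain $\delta\ge\tau_1$, it suffices to show that
\begin{equation}\label{eq:theta}
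S-(m+n-1)(\alpha+\beta)\ge\frac{1+\theta}{m-1}\,\alpha+\frac{1-\theta}{n-1}\,\beta\qquad\text{for }|\theta|\le n-2 .
\end{equation}
Adding $c\ge0$ to all $a_i$, or to all $b_j$, increases the left side by $c$ and the right side by at most $c$. So we may assume $a_0=b_0=0$. If $m=n=2$, then $S\ge2(a_1+b_1)=4(\alpha+\beta)$, as required.

Let $m\ge3$ and $\ell=m+n-3$. Apply \eqref{eq:U} and Lemma \ref{lem:path} to the paths starting at $(3,0)$, at $(2,1)$ and at $(1,2)$. This shows that $\frac{1}{\ell-1}\sum_{t\ge3}U_t$ is at least each of
\[
\frac{m\alpha-a_1-a_2}{m-3}+\beta,\qquad \frac{m\alpha-a_1}{m-2}+\frac{n\beta}{n-1},\qquad \frac{m\alpha}{m-1}+\frac{n\beta-b_1}{n-2}.
\]
Give these bounds the weights $(\ell-1)(m-3)$, $2(m-2)$ and $(\ell+1)(n-2)$, whose sum is $\ell(\ell-1)$. A bound with a zero denominator is omitted; its weight and the corresponding numerator both vanish. Now add $\ell U_2\ge(\ell-1)a_2+a_1+b_1$ and $\ell$ times \eqref{eq:U01}. The terms $a_1$, $a_2$ and $b_1$ cancel, and division by $\ell$ leaves
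\[
S\ge(\ell+1)\frac{m}{m-1}\,\alpha+\Big(\ell+1+\frac{2}{n-1}\Big)\beta .
\]
This is \eqref{eq:theta} for $\theta=n-2$, which settles $n=2$. The computation did not use $m\ge n$. So for $n\ge3$ we may exchange the two sequences and obtain the inequality for $\theta=-(m-2)$. It follows for all intermediate $\theta$ by linearity.
\end{proof}

\section{The Mixed Area Bound I}\label{sec:I}

We use the mixed area in the normalization
\[
M(A,B)=\area(\conv A+\conv B)-\area(\conv A)-\area(\conv B),
\]
and we put
\begin{equation}\label{eq:rho}
\rho=|A+B|-|A|-|B|+1=(n-1)\alpha+(m-1)\beta+\delta .
\end{equation}

\begin{definition}
The pair $(A,B)$ satisfies the {\rm mixed area bound} if the group $L$ generated by $A\cup B$ is a lattice and $M(A,B)\le\rho\det L$.
\end{definition}

\begin{theorem}\label{thm:I}
If $\sigma_A\ge\sigma_B$ and $\delta<\tau_2$, then $(A,B)$ satisfies the mixed area bound.
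\end{theorem}

Equal spacing is not assumed here. For all $m$ and $n$, the conclusion can fail at $\delta=\tau_2+1$. Indeed, the sets of integer points of $([0,m-2]\times[0,mh])\cup\{(m,mh+2)\}$ and $[0,n-1]\times[0,(n-1)h]$ have $\sigma_A=\sigma_B=2h$ and $M(A,B)=2(n-1)(mh+1)=\rho+1$.

The first lemma serves both Theorem \ref{thm:I} and Theorem \ref{thm:II}.

\begin{lemma}\label{lem:lattice}
It suffices to prove these theorems when $A\cup B$ generates $\Z^2$.
\end{lemma}

\begin{proof}
A lattice in $\Q^2$ has a basis whose second vector is vertical, so this case gives the theorems for all $A,B\subseteq\Q^2$. In general, take $\Q$-linear maps $\phi_l$ from the rational span of all the coordinates to $\Q$ that converge to the inclusion in $\R$. Apply them coordinatewise. For large $l$, they preserve $|A|$, $|B|$, $|A+B|$, $m$, $n$, $\epsilon$, two-dimensionality and equal spacing. So $\phi_l(A\cup B)$ generates a lattice $L_l$ with $\rho\det L_l\ge M(\phi_lA,\phi_lB)$, and the right side tends to $M(A,B)>0$.

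Fix linearly independent $e_1,e_2\in A$. The index in $L_l$ of the lattice spanned by $\phi_le_1$ and $\phi_le_2$ is then bounded. Hence, for $p\in A\cup B$, the coordinates of $\phi_lp$ in this basis have bounded denominators. They converge to the coordinates of $p$ in the basis $e_1,e_2$, so they eventually equal them. Thus $\phi_l$ eventually agrees on $A\cup B$ with an invertible linear map of $\R^2$, and the mixed area bound is invariant under such maps.
\end{proof}

Let $R=\C[X^{\pm1},Y^{\pm1}]$, viewed as a ring of functions on the torus $(\C^*)^2$. For $A\subseteq\Z^2$, let $V_A$ be the span of the monomials $X^xY^y$ with $(x,y)\in A$. For finite-dimensional subspaces $V,W\subseteq R$, let $VW$ be the span of all products, and put
\[
\rho(V,W)=\dim VW-\dim V-\dim W+1 .
\]
Then $\rho(V_A,V_B)=\rho$. Call $W$ \emph{admissible} if its elements have no common zero in the torus and the resulting map to projective space has two-dimensional image. Both $V_A$ and $V_B$ are admissible. We need three classical facts.

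\smallskip
\noindent(F1) (Bertini; see \cite[\S3.3]{La}.) A general element $g$ of an admissible space defines a reduced irreducible curve $C_g$ in the torus. The curve of a general $f\in V_A$ meets $C_g$ transversally.

\smallskip
\noindent(F2) (Bernstein \cite{Be}.) Let $f$ and $g$ have supports $A$ and $B'$. Suppose that, in every nonzero direction, their initial forms have no common zero in the torus. Then $f$ and $g$ have exactly $M(A,B')$ common zeros in the torus, counted with multiplicity. The hypothesis holds for fixed $g$ and general $f\in V_A$, since up to monomials the initial forms are polynomials in one common variable.

\smallskip
\noindent(F3) (Uniform Position Theorem \cite[Chapter III, \S1]{ACGH}.) Fix a linear system on an irreducible nondegenerate complex projective curve, possibly singular. A general hyperplane section spans its hyperplane, and any two of its subsets of equal size impose the same number of conditions on the system.

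\begin{lemma}\label{lem:key}
Let $A\subseteq\Z^2$ and $V=V_A$. Let $W=\bigoplus_{j\in J}X^jW_j$ be admissible, where $|J|=n$ and $0\ne W_j\subseteq\C[Y^{\pm1}]$. Write $\dim W=n(\beta'+1)$, and suppose $\beta'\le\alpha$ if $m=n$. Let $B'$ be the support of a general element of $W$, and suppose $(A-A)\cup(B'-B')$ generates $\Z^2$. If $\rho(V,W)<M(A,B')$, then
\[
\rho(V,W)\ge(n-1)\alpha+(m-1)\beta'+\min_{0\le t\le m-n+1}G(t)-\epsilon',
\]
where $t$ runs over integers,
\[
G(t)=2n-4+t+\frac{t(n-1)}{m-t}\,\alpha-(t-2)\beta',
\]
and $\epsilon'$ is $1$ if $B'$ is a translate of $A$ and $0$ otherwise.
\end{lemma}

\begin{proof}
Take a general pair $(f,g)\in V\times W$. By (F1) and (F2), the set $Z=C_f\cap C_g$ has $D=M(A,B')>0$ points. Put
\begin{align*}
E&=\{q\in R:gq\in V\},& \gamma&=\dim(V+EW)-\dim V,\\
E'&=\{q\in R:fq\in W\},& \gamma'&=\dim(W+E'V)-\dim W .
\end{align*}

\emph{Step 1: counting conditions on $Z$.} The fibres of the map defined by $V$ are the cosets of the finite group of torus points $z$ with $z^p=1$ for all $p\in A-A$. If such a $z$ preserves $C_g$, it multiplies $g$ by a constant. Then $z^p=1$ for $p\in B'-B'$ too, and so $z$ is the identity. Hence $V$ maps $C_g$ birationally to a projective curve, of which $Z$ is a general hyperplane section. Likewise, $W$ maps $Z$ onto a general hyperplane section of the closure of the image of $C_f$. This image is a curve because $D>0$. The kernels of restriction to $C_g$ and $C_f$ are $gE$ and $fE'$, so (F3) gives
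\[
v:=\dim V|_Z=\dim V-\dim E-1,\qquad w:=\dim W|_Z=\dim W-\dim E'-1 .
\]

By (F3) on $C_g$, any $v$ points of $Z$ impose independent conditions on $V$, and any $w$ points do so on $W$. Choose $\min\{D,v+w-1\}$ points of $Z$. Given one of them, split the others into sets of sizes at most $v-1$ and $w-1$. This produces an element of $VW$ vanishing at the others but not at the given point. Hence $\dim VW|_Z\ge\min\{D,v+w-1\}$; this is Castelnuovo's argument.

The subspace $g(V+EW)$ of $VW$ vanishes on $C_g$ and has dimension $\dim V+\gamma$. The subspace $fW|_{C_g}$ of $VW|_{C_g}$ vanishes on $Z$. It has dimension $\dim W-1$, since a comparison of Newton polygons shows that the only multiples of $g$ in $W$ are scalar multiples. Therefore $\rho(V,W)\ge\gamma+\dim VW|_Z$, and symmetrically with $\gamma'$. As $\rho(V,W)<D$, we conclude that
\begin{equation}\label{eq:cast}
\rho(V,W)\ge\dim V+\dim W-3-\dim E-\dim E'+\max\{\gamma,\gamma'\}.
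\end{equation}

\emph{Step 2: the size of $E$.} Let $s=m-n+1$ and
\[
\psi(t)=(s-t)\Big(\frac{m\alpha}{m-t}+1-\beta'\Big),\qquad \Psi=\max_{0\le t\le s}\psi(t)\ge\psi(s)=0 .
\]
We claim that $\dim E-\gamma\le\Psi$.

Choose $y_0\in\C^*$ at which no $W_j$ vanishes identically. Expand a nonzero $q\in R$ in powers of $Y-y_0$. If its first nonzero term has exponent $l$, and the coefficient of that term vanishes to order $i$ at $X=1$, put $\nu(q)=(i,l)$. The map $\nu$ turns products into sums, and takes exactly $\dim U$ values on any subspace $U$. By Vandermonde's determinant, the nonzero combinations of $n$ given powers of $X$ vanish at $1$ to precisely the orders $0,\dots,n-1$. So the columns of $\nu(W)$ lie exactly over $0,\dots,n-1$, and those of $\nu(V)$ exactly over $0,\dots,m-1$. Moreover,
\[
\gamma\ge\big|(\nu(E)+\nu(W))\setminus\nu(V)\big| .
\]

Let $\gamma_1$ and $\gamma_2$ count the points of this last set with first coordinate less than $m$ and at least $m$, respectively. Let $F$ consist of the points of $\nu(E)$ with first coordinate less than $s$. Adding a fixed point of the last column of $\nu(W)$ shows that $|\nu(E)\setminus F|\le\gamma_2$. This proves the claim if $F$ is empty.

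Otherwise $F$ has $s-t$ columns, for some $0\le t<s$. Apply Lemma \ref{lem:path} to the column sizes of $F$ and $\nu(W)$, in their natural order. It yields $m-t$ columns of $F+\nu(W)$ containing at least $(m-t)(\frac{|F|}{s-t}+\beta')$ points in total. These columns lie over points of $\{0,\dots,m-1\}$, and $\nu(V)$ has an element over each of the other $t$ points. Thus
\[
(m-t)\Big(\frac{|F|}{s-t}+\beta'\Big)\le|A|-t+\gamma_1 .
\]
This gives $|F|\le\psi(t)+\gamma_1$, and the claim follows.

Now exchange $V$ and $W$ in this argument. If $m>n$, adding a point of the last column of $\nu(V)$ moves all of $\nu(E')$ outside $\nu(W)$, so $\dim E'\le\gamma'$. If $m=n$, we get $\dim E'-\gamma'\le\max\{0,\beta'+1-\alpha\}\le1\le\psi(0)$. In both cases, $\dim E'-\gamma'\le\Psi$.

\emph{Step 3: conclusion.} If $E$ and $E'$ are both nonzero, then each of $\conv A$ and $\conv B'$ contains a translate of the other. It follows that $E$ and $E'$ are each spanned by a monomial, and that $B'$ is a translate of $A$. Then $m=n$ and $\dim E+\dim E'=2\le\Psi+\epsilon'$. If $E$ or $E'$ is zero, we use Step 2. In all cases, \eqref{eq:cast} gives
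\[
\rho(V,W)\ge m(\alpha+1)+n(\beta'+1)-3-\Psi-\epsilon' .
\]
Finally, $m(\alpha+1)+n(\beta'+1)-3-\psi(t)=(n-1)\alpha+(m-1)\beta'+G(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}]
Assume that $A\cup B$ generates $\Z^2$, and take $W=V_B$ in Lemma \ref{lem:key}. The hypothesis $\sigma_A\ge\sigma_B$ says that $\beta\le\frac{n-1}{m-1}\alpha$. Hence $G(t)\ge2\beta+2n-4=\tau_2+\epsilon$ for every $t$. By \eqref{eq:rho}, the inequality $\rho<M(A,B)$ would therefore imply $\delta\ge\tau_2$.
\end{proof}

\section{The Mixed Area Bound II}\label{sec:II}

When $\sigma_A<\sigma_B$, the numbers $G(t)$ for $W=V_B$ can be negative. We then shorten the columns of $B$ before applying Lemma \ref{lem:key}. Deleting points would lose information about $\conv B$, so we impose vanishing on general lines $Y=y$ instead.

\begin{theorem}\label{thm:II}
If $(A,B)$ is equally spaced, $\sigma_A<\sigma_B$ and $\delta<\tau_2$, then $(A,B)$ satisfies the mixed area bound.
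\end{theorem}

In the next two lemmas, the sets lie in $\Z^2$ and project onto $\{0,\dots,m-1\}$ and $\{0,\dots,n-1\}$.

\begin{lemma}\label{lem:sections}
Let $\lambda_i$, $\mu_j$ and $\omega_t$ be the lengths of the vertical sections of $\conv A$, $\conv B$ and their sum over the integers in their projections. Then
\[
M(A,B)=\sum\omega_t-\sum\lambda_i-\sum\mu_j\ge(n-1)\bar\lambda+(m-1)\bar\mu .
\]
\end{lemma}

\begin{proof}
We have $\area(\conv A)=\sum\lambda_i-\frac12(\lambda_0+\lambda_{m-1})$, and similarly for the other two polygons. The end terms cancel in $M(A,B)$. The inequality follows from $\omega_{i+j}\ge\lambda_i+\mu_j$ and Lemma \ref{lem:path}.
\end{proof}

\begin{lemma}\label{lem:horace}
Let $0\le k<\beta$ be an integer such that every column $B_j$ of $B$ has more than $k$ points. There is an admissible space $W=\bigoplus_{j=0}^{n-1}X^jW_j$, with $W_j\subseteq\C[Y^{\pm1}]$ of dimension $|B_j|-k$, such that
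\[
\rho(V_A,W)\le\rho-k(m-1).
\]
Moreover, the support $B'$ of a general element of $W$ satisfies one of
\begin{itemize}
\item[(i)] $M(A,B')=M(A,B)-k(m-1)$,
\item[(ii)] $M(A,B')\ge(n-1)\alpha+2(m-1)(\beta-k)$.
\end{itemize}
\end{lemma}

\begin{proof}
Start from $U=V_B$ and repeat the following step $k$ times. Given $U=\bigoplus X^jU_j$, choose a general $y\in\C^*$. Take the subspace $U(y)=\bigoplus X^jU_j(y)$ of elements vanishing on the line $Y=y$, and divide it by its greatest common divisor $d\in\C[Y]$, taken monic with $d(0)\ne0$.

Each $U_j$ has dimension at least two before a step, and loses one dimension in it. None of the successive spaces $U$ has a common zero in the torus. The final space $W$ has $n\ge2$ nonzero summands, one of dimension at least two because $k<\beta$. It is therefore admissible.

The restriction of $V_AU$ to the line $Y=y$ consists of all polynomials in $X$ of degree at most $m+n-2$, and its kernel contains $V_AU(y)$. So each step lowers $\dim V_AU$ by at least $m+n-1$, and lowers $\rho(V_A,U)$ by at least $m-1$.

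Call $y'\in\C^*\setminus\{y\}$ a \emph{partner} of $y$ if $U(y)\subseteq U(y')$. Suppose first that, at every step, only finitely many $y$ have a partner. Then $d$ is a power of $Y-y$. In fact $d=Y-y$, because the Wronskian of two independent elements of $U_0$ is nonzero at a general point. Also, for general $y$, the spaces $U_j(y)$ and $U_j$ have the same largest and the same smallest exponent of $Y$. Indeed, the elements missing one of these exponents form a fixed nonzero hyperplane, which has finitely many common roots. So each step keeps the bottom of every column of the support and lowers its top by one. Thus $\conv B=\conv B'+(\{0\}\times[0,k])$, which gives (i).

Suppose instead that, at some step, infinitely many $y$ have a partner. A given $y'$ is a partner of only finitely many $y$. To see this, choose $j$ with $U_j(y')\ne U_j$; then $y$ is a common root of the nonzero space $U_j(y)=U_j(y')$. So there are infinitely many disjoint pairs $\{y,y'\}$ with $y'$ a partner of $y$. Multiplication by a fixed nonzero polynomial in $Y$ embeds $W$ in $U$. Hence, for all but finitely many of these pairs, an element of $W_j$ vanishing at $y$ also vanishes at $y'$. Prescribing $\dim W_j-1$ such roots, we find a nonzero element of $W_j$ with at least $2(\dim W_j-1)$ roots in $\C^*$. Column $j$ of $B'$ has at least this diameter, and Lemma \ref{lem:sections} gives (ii).
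\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:II}]
Assume that $A\cup B$ generates $\Z^2$, so that the projections consist of consecutive integers. Our conventions give $m>n$, and so $m\ge3$. Put $\beta_0=\frac{n-1}{m-1}\alpha$. Then
\[
0\le\delta<\tau_2\le2\beta_0\qquad\text{and}\qquad \beta_0<\beta .
\]

We first show that $A$ alone generates $\Z^2$. Suppose it generates a proper subgroup $H$. Then $B^1=B\cap H$ and $B^2=B\setminus H$ are nonempty, say with $n_1$ and $n_2$ columns, and $A+B^1$ is disjoint from $A+B^2$. By \eqref{eq:GS},
\[
|A+B^i|\ge(m+n_i-1)\alpha+\frac{m+n-1}{n}|B^i| .
\]
Adding these and using $n_1+n_2\ge n$ gives $\delta\ge(m-1)\alpha\ge2\beta_0$, a contradiction.

Let the smallest column of $B$ have $b_0+1$ points. Let $k$ be the largest integer with $k\le b_0$ and $\beta-k\ge\beta_0$, and write $\beta'=\beta-k=\beta_0+\eta$. If $k<b_0$, then $\eta<1$. If $k=b_0$, then \eqref{eq:short} gives $\frac{m-1}{n-1}\eta\le\delta<3\sigma_A$, that is, $\eta<\frac{6\beta_0}{m-1}$. For this $\beta'$,
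\[
G(t)=2\beta_0+2n-4+t+\frac{t(t-1)}{m-t}\,\beta_0-(t-2)\eta .
\]
Since $t(t-1)\ge6(t-2)$ for every integer $t$, either bound on $\eta$ yields $G(t)\ge2\beta_0>\delta$ for all $t$.

Take $W$ and $B'$ from Lemma \ref{lem:horace}, after translating the sets. By \eqref{eq:rho}, we have $\rho(V_A,W)\le(n-1)\alpha+(m-1)\beta'+\delta$. In Lemma \ref{lem:key} we have $\epsilon'=0$, since $m>n$, and that lemma forces
\[
M(A,B')\le\rho(V_A,W)\le\rho-k(m-1)=(n-1)\alpha+(m-1)\beta'+\delta .
\]
Alternative (ii) would now give $\delta\ge(m-1)\beta'\ge2\beta_0$. So (i) holds, and $M(A,B)\le\rho$.
\end{proof}

\section{The Covering Trapezoids}\label{sec:trap}

We use the trapezoids of \cite{FGSS}.

\begin{definition}
Let $h\ge1$ be an integer, and let $c,d\in\R$ satisfy $c-d\in\Z$ and $h+(m-1)(c-d)\ge1$. A {\rm standard trapezoid} $T(m,h,c,d)$ is any translate of
\[
\{(x,y):x\in\{0,\dots,m-1\},\ y\in dx+\Z,\ dx\le y\le cx+h-1\}.
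\]
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that $\delta<\min\{\tau_1,\tau_2\}$ or, more generally, that $(A,B)$ is equally spaced and $\delta<\tau_2$. Then $A\cup B$ generates a lattice $L$, and the following hold.
\begin{itemize}
\item[(a)] There are sets $T_A\supseteq A$ and $T_B\supseteq B$ in $L$, which become standard trapezoids $T(m,h,c,d)$ and $T(n,h',c,d)$ after a common rescaling of the axes, such that
\[
\frac{|T_A\setminus A|}{m}+\frac{|T_B\setminus B|}{n}\le\kappa\delta ,
\]
with $\kappa$ as in \eqref{eq:main}.
\item[(b)] The convex hulls satisfy
\[
\frac{n-1}{m}\,\big|(L\cap\conv A)\setminus A\big|+\frac{m-1}{n}\,\big|(L\cap\conv B)\setminus B\big|\le\delta .
\]
\end{itemize}
\end{theorem}

To recover \cite[Theorem 2.1]{FGSS}, let $\delta=0$. The hypothesis holds unless $\tau_2=0$, which happens in two cases. In the first, $A$ and $B$ are translates of one three-point set with two columns, and there is nothing to prove. In the second, all columns of $A$ are single points. The pair is equally spaced, and every path in Lemma \ref{lem:path} must account for all of $A+B$. So consecutive columns satisfy $A_i+B_1=A_{i+1}+B_0$, and $A$ lies on a line, which is excluded.

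Three families show the sharpness of the theorem. In each, $h$ is a large integer, and inequalities describe sets of integer points with $0\le x<m$ for $A$ and $0\le x<n$ for $B$.

\emph{The range.} For $n\ge3$, the pair \eqref{eq:ex1} has $\delta=\tau_1<\tau_2$, and (a) fails. For $n=2$, take $A=\{0\le y\le hx\}\cup\{(0,\sqrt2)\}$ and $B=\{0\le y\le hx\}$. Then $\min\{\tau_1,\tau_2\}=h$ and $\delta=h+1-\frac1m$, while $A$ lies in no lattice.

\emph{The coefficients in {\rm(b)}.} Take $A=\{0\le y\le hx+h\}\setminus\{(0,1)\}$ and $B=\{0\le y\le hx\}$. Then $A+B$ is a trapezoid with one point missing, so $\delta=\frac{n-1}{m}$. Equality holds in (b), and also in (a) if $n=2$. Exchanging the two shapes gives $\delta=\frac{m-1}{n}$, so neither coefficient in (b) can be increased.

\emph{The constant in {\rm(a)}.} Let $m$ and $n$ be odd, and define both sets by $0\le y\le h+x/2$. Their sum is defined by $0\le y\le2h+x/2$, whence $\delta=\frac{(m+n)(m-1)(n-1)}{4mn}$. A covering trapezoid with vertical spacing less than one adds at least $h$ points to each column. One with spacing one has integer slopes, and so adds at least $\frac{m^2-1}{4}$ points to $A$, or $\frac{n^2-1}{4}$ points to $B$. Since $\frac{m^2-1}{4m}+\frac{n^2-1}{4n}=\kappa\delta$, the constant is optimal.

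\smallskip
For the proof, we treat the upper and lower boundaries separately. Given integer sequences $a_0,\dots,a_{m-1}$ and $b_0,\dots,b_{n-1}$, let $\hat a$ and $\hat b$ be their least concave majorants, and let $\hat u_t=\max_{i+j=t}(\hat a_i+\hat b_j)$. Put
\[
\Delta(a,b)=\sum\hat u_t-\sum\hat a_i-\sum\hat b_j-(n-1)\bar a-(m-1)\bar b .
\]
Let $H_c(a)$ be the maximum of the sequence $(a_i-ci)$ minus its mean. This is the mean distance from $a$ to the lowest line of slope $c$ above it.

\begin{lemma}\label{lem:round}
There is an integer $c$ such that $H_c(a)+H_c(b)\le\kappa\,\Delta(a,b)$.
\end{lemma}

\begin{proof}
Let $s_i=\hat a_i-\hat a_{i-1}$ and $s'_j=\hat b_j-\hat b_{j-1}$ be the slopes. For $z\in\R$, let $p=p(z)$ and $q=q(z)$ count the $s_i$ and the $s'_j$ exceeding $z$, and put $p^*=m-1-p$ and $q^*=n-1-q$. Define
\[
e(p,q)=\frac{p(p+1)}{2m}+\frac{q(q+1)}{2n},\qquad
\Omega(p,q)=\frac{(n-1)p(p+1)}{2m}+\frac{(m-1)q(q+1)}{2n}-pq .
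\]
Expansion shows that $\Omega(p,q)=\Omega(p^*,q^*)$.

The slopes of $\hat u$ are those of $\hat a$ and $\hat b$, merged in decreasing order. Also $\sum\hat a_i=ma_0+\sum_{i\le i'}\max\{s_i,s_{i'}\}$, and likewise for $\hat b$ and $\hat u$. Hence
\begin{align*}
\Delta(\hat a,\hat b)&=\sum_{i,j}\max\{s_i,s'_j\}-\frac{n-1}{m}\sum_i(m-i)s_i-\frac{m-1}{n}\sum_j(n-j)s'_j\\
&=\int_{\R}\Omega(p,q)\,dz .
\end{align*}
For the last equality, note that both sides are unchanged when a constant is added to all slopes. We may thus take the slopes positive and write each slope $s$ as $\int_0^\infty\mathbf 1_{s>z}\,dz$. Similarly, $mH_c(\hat a)=\sum_{s_i>c}i(s_i-c)+\sum_{s_i<c}(m-i)(c-s_i)$ gives
\[
H_c(\hat a)+H_c(\hat b)=\int_c^\infty e(p,q)\,dz+\int_{-\infty}^ce(p^*,q^*)\,dz .
\]
Let $r_a=\sum(\hat a_i-a_i)$ and $r_b=\sum(\hat b_j-b_j)$. Passing from $(\hat a,\hat b)$ to $(a,b)$ adds $\frac{r_a}{m}+\frac{r_b}{n}$ to this last quantity, and adds $\frac{n-1}{m}r_a+\frac{m-1}{n}r_b$ to $\Delta$.

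If $n=2$, take $c=b_1-b_0$. Then $q=0$ for $z>c$ and $q^*=0$ for $z<c$. Since $\Omega(p,0)=e(p,0)$, the lemma follows with $\kappa=1$.

Let $n\ge3$, and put $F=\kappa\Omega-e$. By the value of $\kappa$,
\begin{equation}\label{eq:diff}
\begin{split}
\kappa\Delta(a,b)-H_c(a)-H_c(b)={}&\int_c^\infty F(p,q)\,dz+\int_{-\infty}^cF(p^*,q^*)\,dz\\
&+\frac{n-1}{m-1}\,r_a+\frac{m-1}{n-1}\,r_b .
\end{split}
\end{equation}
With $N=m+n-2$, $\zeta=\frac{p+q}{N}$ and $w=\frac{n-1}{m-1}p+\frac{m-1}{n-1}q$, expansion gives
\begin{equation}\label{eq:F}
F(p,q)=w\Big(\frac12-\zeta\Big)+(m-1)(n-1)\Big(\frac12+\frac1N\Big)\Big(\frac{p}{m-1}-\frac{q}{n-1}\Big)^2 .
\end{equation}

The function $\zeta$ decreases from $1$ to $0$. Choose an integer $c$ with $\zeta\ge\frac12$ for $z<c$ and $\zeta\le\frac12$ for $z>c+1$. Reversing both sequences replaces $\zeta(z)$ by $1-\zeta(-z)$ almost everywhere, and $c$ by $-c-1$. So we may assume that the mean $\bar\zeta$ of $\zeta$ on $(c,c+1)$ is at most $\frac12$. By \eqref{eq:F}, the integrands in \eqref{eq:diff} are nonnegative outside this interval.

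Suppose that $k_a$ of the $s_i$ and $k_b$ of the $s'_j$ lie in the open interval $(c,c+1)$. On it, $w$ varies by at most $K=\frac{n-1}{m-1}k_a+\frac{m-1}{n-1}k_b$, and $\zeta$ by at most $1$. Their standard deviations are thus at most $K/2$ and $1/2$, and the Cauchy--Schwarz inequality yields
\[
\int_c^{c+1}F(p,q)\,dz\ge\int_c^{c+1}w\,(\bar\zeta-\zeta)\,dz\ge-\frac K4 .
\]

It remains to use integrality. An edge of $\hat a$ joins two integer points. If its slope has denominator $l\ge2$, then the fractional parts of the $\hat a_i$ along it have mean $\frac{l-1}{2l}\ge\frac14$ per unit step. Since $\hat a_i-a_i$ is at least the fractional part of $\hat a_i$, we get $r_a\ge k_a/4$. Likewise $r_b\ge k_b/4$. So the last two terms of \eqref{eq:diff} contribute at least $K/4$, and \eqref{eq:diff} is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:proj}, \ref{thm:I} and \ref{thm:II}, the pair is equally spaced and satisfies the mixed area bound. The projection of $L$ is cyclic, so $L$ has a basis whose second vector is vertical. A rescaling of the axes followed by a vertical shear therefore takes $L$ to $\Z^2$. Such a shear preserves standard trapezoids and the equality of their slopes. So we may assume that $L=\Z^2$ and, after translating, that the projections are $\{0,\dots,m-1\}$ and $\{0,\dots,n-1\}$. By \eqref{eq:rho},
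\begin{equation}\label{eq:last}
\delta\ge M(A,B)-(n-1)\alpha-(m-1)\beta .
\end{equation}

In the notation of Lemma \ref{lem:sections}, $\conv A$ contains at most $m(\bar\lambda-\alpha)$ integer points outside $A$, and $\conv B$ at most $n(\bar\mu-\beta)$ outside $B$. That lemma and \eqref{eq:last} give (b).

For (a), let column $i$ of $A$ extend from height $-a_i^-$ to height $a_i^+$. Then $g_A=\overline{a^+}+\overline{a^-}-\alpha\ge0$ is the mean number of integer points missing between the ends of a column. Define $b^\pm$ and $g_B$ in the same way. Splitting each section length into its upper and lower parts, the identity in Lemma \ref{lem:sections} turns \eqref{eq:last} into
\[
\delta\ge\Delta(a^+,b^+)+\Delta(a^-,b^-)+(n-1)g_A+(m-1)g_B .
\]
Let $c$ and $-d$ be the integers given by Lemma \ref{lem:round} for $(a^+,b^+)$ and $(a^-,b^-)$. Let $T_A$ consist of the integer points over $\{0,\dots,m-1\}$ between the lower supporting line of $A$ with slope $d$ and its upper supporting line with slope $c$. Define $T_B$ likewise. These are standard trapezoids with common slopes, and
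\[
\frac{|T_A\setminus A|}{m}+\frac{|T_B\setminus B|}{n}=H_c(a^+)+H_c(b^+)+H_{-d}(a^-)+H_{-d}(b^-)+g_A+g_B\le\kappa\delta .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths and J.~Harris, \emph{Geometry of Algebraic Curves I}, Springer, 1985.
\bibitem{BCZ} C.~Bachoc, A.~Couvreur and G.~Z\'emor, Towards a function field version of Freiman's theorem, \emph{Algebr. Comb.} 1 (2018).
\bibitem{Be} D.~N.~Bernstein, The number of roots of a system of equations, \emph{Funct. Anal. Appl.} 9 (1975), 183--185.
\bibitem{CZ} A.~Couvreur and G.~Z\'emor, Freiman's $3k-4$ theorem for function fields, arXiv:2408.00183.
\bibitem{Fr} G.~A.~Freiman, \emph{Foundations of a Structural Theory of Set Addition}, Amer. Math. Soc., 1973.
\bibitem{FGSS} G.~A.~Freiman, D.~Grynkiewicz, O.~Serra and Y.~V.~Stanchescu, Inverse additive problems for Minkowski sumsets I, arXiv:1105.5153.
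\bibitem{Gr} D.~J.~Grynkiewicz, Planar subsets with small doubling, \emph{Q. J. Math.} 68 (2017), 161--192.
\bibitem{GS} D.~J.~Grynkiewicz and O.~Serra, Properties of two-dimensional sets with small sumset, \emph{J. Combin. Theory Ser. A} 117 (2010), 164--188.
\bibitem{HST1} P.~van Hintum, H.~Spink and M.~Tiba, Sets in $\Z^k$ with doubling $2^k+\delta$ are near convex progressions, arXiv:2004.07264.
\bibitem{HST2} P.~van Hintum, H.~Spink and M.~Tiba, Sharp quantitative stability of the planar Brunn--Minkowski inequality, \emph{J. Eur. Math. Soc.} 26 (2024).
\bibitem{Hi} A.~Hirschowitz, La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables, \emph{Manuscripta Math.} 50 (1985), 337--388.
\bibitem{La} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.
\bibitem{LS} V.~F.~Lev and P.~Y.~Smeliansky, On addition of two distinct sets of integers, \emph{Acta Arith.} 70 (1995), 85--91.
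\bibitem{Na} M.~B.~Nathanson, \emph{Additive Number Theory: Inverse Problems and the Geometry of Sumsets}, Springer, 1996.
\bibitem{St1} Y.~V.~Stanchescu, On the structure of sets with small doubling property on the plane (I), \emph{Acta Arith.} 83 (1998), 127--141.
\bibitem{St2} Y.~V.~Stanchescu, On the structure of sets with small doubling property on the plane (II), \emph{Integers} 8(2) (2008).
\end{thebibliography}

\end{document}
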